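\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Lc}{L^{\mathrm c}}
\newcommand{\Lb}{L^{\mathrm b}}
\newcommand{\Lx}{L^{\mathrm e}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\End}{End}

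\title[Noncommutative polynomials in random triangular matrices]{Ranks of noncommutative polynomials in random triangular matrices over $\F_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A=(A_1,\ldots,A_d)$ be independent random strictly upper-triangular $n\times n$ matrices over $\F_q$, with nondegenerate iid entries. For every matrix $P$ of noncommutative polynomials we prove that
\[
\rank P(A)=\rho(P)\,n-\ell(P)\log_q n+O(1),
\]
where $\rho(P)$ is the inner rank of $P$ and $\ell(P)$ counts the irreducible factors of $P$ that are singular at the origin. We also find the joint limit law of the bounded terms. These ranks replace the Jordan form in the wild problem of classifying tuples of matrices. The Jordan types of non-similar absolutely irreducible polynomials have asymptotically independent columns, each with the law $\cL_{q^{-1},\chi}$ that Van Peski obtained for one uniform matrix. The same holds for non-power words in random unitriangular matrices, and for cokernels of polynomials in $p$-adic triangular matrices. The proofs use a moment formula which counts composition series of linear pencils.
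\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nilpotent matrix $N$ is determined up to conjugation by the partition of its Jordan block sizes, or equivalently by the columns
\[
\la_i'(N):=\rank(N^{i-1})-\rank(N^i),\qquad i\geq1,
\]
of that partition. Kirillov \cite{Kir} asked what this partition looks like for a large uniformly random strictly upper-triangular matrix over $\F_q$. Borodin \cite{Bor} found the asymptotics of its rows, and Van Peski \cite{VP} found those of its columns. The columns have length close to $\log_q n$ and remain discrete in the limit, so one takes limits along sequences of integers $n,m$ with
\begin{equation}\label{eq:regime}
n\to\infty,\qquad nq^{-m}\to\tau\in(0,\infty).
\end{equation}
For a uniform $n\times n$ strictly upper-triangular $N$, \cite[Theorem 4.1]{VP} states that in this regime
\begin{equation}\label{eq:VP}
(\la'_i(N)-m)_{1\leq i\leq k}\longrightarrow\cL_{k,q^{-1},\tau}\qquad\text{in distribution.}
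\end{equation}
The $\Z^k$-valued random variable $\cL_{k,q^{-1},\tau}$ first appeared in the study of $p$-adic matrix products \cite{VPloc}. Its probabilities are explicit, but the reader may take \eqref{eq:VP} as its definition.

For two or more matrices there is no Jordan form, since classifying tuples up to simultaneous conjugation is the standard wild problem. The columns nevertheless have an exact analogue. Two tuples $A,A'$ are conjugate if and only if $\rank P(A)=\rank P(A')$ for every matrix $P$ of noncommutative polynomials \cite{DKMV}. The several-matrix form of the question answered by \eqref{eq:VP} is thus to find the joint law of $\rank P(A)$ for any fixed collection of such $P$. We solve this problem here, for general entry distributions.

\begin{defi}\label{def:model}
Let $\xi,\delta$ be random vectors in $\F_q^d$, and assume that
\begin{equation}\label{eq:hyp}
\text{the support of $\xi$ contains $0$ and generates $\F_q^d$ as an additive group.}
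\end{equation}
Let $A=(A_1,\ldots,A_d)$ be upper-triangular $n\times n$ matrices for which the vectors $(A_1(i,j),\ldots,A_d(i,j))$ are independent, distributed as $\xi$ when $i<j$ and as $\delta$ when $i=j$. We write $\Delta$ for the support of $\delta$.
\end{defi}

The law of $\delta$ is arbitrary. The choice $\delta=0$ gives strictly upper-triangular matrices, and $\delta=(1,\ldots,1)$ gives unitriangular ones. Let $R$ be the free algebra $\F_q\langle x_1,\ldots,x_d\rangle$. When $\Delta\subset(\F_q^\times)^d$, we also allow $R$ to be the group algebra of the free group $F_d$ on $x_1,\ldots,x_d$.

\begin{defi}\label{def:ell}
A square matrix $Q$ over $R$ is \emph{active} if $\det Q(a)=0$ for some $a\in\Delta$. The \emph{inner rank} $\rho(P)$ of a matrix $P$ over $R$ is the least $r$ such that $P=BC$ where $B$ has $r$ columns. We let $\ell(P)$ be the supremum of the integers $\ell\geq0$ for which there is a factorization
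\[
P=B\,Q_1\cdots Q_\ell\,C
\]
with active matrices $Q_1,\ldots,Q_\ell$ of size $\rho(P)\times\rho(P)$.
\end{defi}

For a single nonzero polynomial $f$ and $\delta=0$, we have $\rho(f)=1$, and $\ell(f)$ is the number of irreducible factors of $f$ with zero constant term.

\begin{thm}\label{thm:rank}
For every matrix $P$ over $R$, the number $\ell(P)$ is finite and
\[
\rank P(A)=\rho(P)\,n-\ell(P)\log_q n+O(1),
\]
where $O(1)$ denotes a tight sequence of random variables. Moreover, for any matrices $P_1,\ldots,P_r$ over $R$ there is an integer $e\geq1$ such that
\[
\big(\rho(P_j)\,n-\rank P_j(A)-\ell(P_j)\,m\big)_{1\leq j\leq r}
\]
converges in distribution on $\Z^r$ in the regime \eqref{eq:regime} with $m\in e\Z$.
\end{thm}

For example, when $\delta=0$ the corank of $A_1^2-A_2^2$ is $\log_qn+O(1)$, while that of $(A_1-A_2)(A_1+A_2)$ is $2\log_qn+O(1)$.

The limit law is described in Theorem \ref{thm:pencil}. For square matrices of full inner rank, its exponential moments count composition series in an abelian category, and the entry distribution enters only through one positive constant for each irreducible factor. For other $P$ there are two further independent terms, one from each end of the diagonal.

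For irreducible polynomials the limit is the law in \eqref{eq:VP}. A nonzero non-unit $f\in R$ is \emph{absolutely irreducible} if it is not a product of two non-units over any finite extension of $\F_q$. Two elements $f,g$ are \emph{similar} if $R/fR\cong R/gR$ as right modules. Similarity is the relation up to which factorization in $R$ is unique \cite{Cohn}.

\begin{thm}\label{thm:jordan}
Let $f_1,\ldots,f_r\in R$ be active, absolutely irreducible and pairwise non-similar. Then the limits
\begin{equation}\label{eq:chi}
\chi_j:=\lim_{n\to\infty}\frac{\E|\ker f_j(A)|}{(q-1)n}
\end{equation}
exist in $(0,\infty)$. For every $k\geq1$, in the regime \eqref{eq:regime} the vectors
\[
\big(\la_i'(f_j(A))-m\big)_{1\leq i\leq k},\qquad j=1,\ldots,r,
\]
converge jointly to independent random variables with laws $\cL_{k,q^{-1},\chi_j\tau}$.

Suppose instead that $\xi,\delta$ take values in $\Z_p^d$, that $f_j\in\Z_p\langle x_1,\ldots,x_d\rangle$, and that the reductions modulo $p$ satisfy the hypotheses above. Then the same convergence holds with $q=p$ and with $\la_i'(f_j(A))$ replaced by $\dim_{\F_p}(p^{i-1}\Gamma_j/p^i\Gamma_j)$, where $\Gamma_j=\cok f_j(A)$ and $\chi_j$ is computed modulo $p$.
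\end{thm}

\begin{cor}\label{cor:words}
Let $g=(g_1,\ldots,g_d)$ be independent uniform $n\times n$ unitriangular matrices over $\F_q$, and let $1\neq w\in F_d$ be a word which is not a proper power. There is a constant $\chi_w>0$ such that in the regime \eqref{eq:regime},
\[
\big(\la_i'(w(g)-I)-m\big)_{1\leq i\leq k}\longrightarrow\cL_{k,q^{-1},\chi_w\tau}\qquad\text{in distribution.}
\]
For finitely many such words, none conjugate to another or to the inverse of another, the convergence is joint and the limits are independent. For the commutator $w=x_1x_2x_1^{-1}x_2^{-1}$ one has $\chi_w=q+1$.
\end{cor}

So the first columns for the commutator of two random unitriangular matrices of size $n$ are asymptotically those of a single random one of size $(q+1)n$. The corollary also determines the limit for proper powers. If $p$ is the characteristic and $p\nmid b$, the columns for $w^{p^ab}$ are sums of $p^a$ consecutive columns for $w$.

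The universality of $\cL$ was raised as a conjecture in \cite{VP}. Nguyen and Van Peski \cite{NVP} then proved it for products of iid matrices, using a moment method for growing groups. M\'esz\'aros proved it for block triangular matrices with growing blocks \cite{Mblock} and for one triangular matrix with iid entries \cite{Mtri}. The main theorem of \cite{Mtri} is the $p$-adic case of Theorem \ref{thm:jordan} with $d=r=1$, $f_1=x_1$ and $\delta$ distributed as $\xi$. To our knowledge, no limit law for the rank was previously known for the commutator or the product of two independent uniform triangular matrices.

\begin{rmk}
Corollary \ref{cor:words} is a unitriangular counterpart of Nica's theorem \cite{Nica} on words in random permutations. For $\mathrm{GL}_n(\F_q)$, where the fixed space stays bounded, the analogous limit law is due to Ernst-West, Puder and Seidel \cite{EPS}. They also discovered the role of the free group algebra in such questions.
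\end{rmk}

\begin{rmk}
The requirement in \eqref{eq:hyp} that $\xi$ can vanish cannot be dropped. If $d=1$, $\delta=0$ and $\xi$ is never $0$, then $A_1$ has corank $1$.
\end{rmk}

The proof of \eqref{eq:VP} relies on an exact description of the Jordan type by a Hall--Littlewood process, and no such description is available for $P(A)$. We work with moments, following \cite{NVP,Mtri}. In Section \ref{sec:background} we replace $P$ by a linear pencil and relate the factors of $P$ to the composition factors of a part of that pencil. In Section \ref{sec:moments} we count the expected number of kernel vectors, reading their coordinates from the bottom up. The span of the coordinates read so far can stay for a long time only at a subspace that the pencil does not expand. Each move between two such subspaces can happen at about $n$ places, which gives one power of $n$ for each active factor.

Two difficulties remain. The moments of a single kernel size grow too fast for the usual uniqueness criteria, and there is no known limit law to compare with in order to exclude escape of mass. We handle the first by keeping track of the kernels of the irreducible factors at the same time (Lemma \ref{lem:unique}). We handle the second in Section \ref{sec:asymptotics}, by an inequality obtained from cutting the matrices in two.

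\section{Linear pencil background}\label{sec:background}

The algebra in this section is largely classical. Balanced pencils are the semistable quiver representations of King \cite{King}. Their relation to inner rank and to factorization goes back to Cohn \cite{Cohn}; see also \cite{FR,HKV}. We include proofs in the form we need.

Let $K$ be either $\F_q$, or $\Z/p^k\Z$ with $q=p$. In the second case we use Definition \ref{def:model} with $\xi,\delta\in K^d$, and impose \eqref{eq:hyp} modulo $p$. In both cases $\xi$ is not supported on a coset of a proper subgroup of $K^d$.

\subsection{Balanced pencils}

A \emph{pencil} $L$ consists of finite $K$-modules $U,W$ and linear maps $L_0,\ldots,L_d:U\to W$. A morphism of pencils is a pair of linear maps commuting with all the $L_s$. For $a\in K^d$ and a submodule $X\subset U$, put
\[
L^\circ(a)=\sum_{s=1}^da_sL_s,\qquad L(a)=L_0+L^\circ(a),\qquad L^\circ X=\sum_{s=1}^dL_sX,\qquad LX=L_0X+L^\circ X.
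\]
The map $L(A):U^n\to W^n$ is given by $(L(A)v)_i=L_0v_i+\sum_{s,j}A_s(i,j)L_sv_j$. Our basic random variable is
\[
Z_n(L):=|\ker L(A)|.
\]
It is multiplicative on direct sums. An exact sequence $0\to L'\to L\to L''\to0$ gives, by the snake lemma, an exact sequence
\begin{equation}\label{eq:snake}
0\to\ker L'(A)\to\ker L(A)\to\ker L''(A)\xrightarrow{\partial}\cok L'(A)\to\cok L(A)\to\cok L''(A)\to0.
\end{equation}

\begin{defi}
A pencil is \emph{weakly expanding} if $|LX|\geq|X|$ for all submodules $X\subset U$, and \emph{expanding} if this inequality is strict for $X\neq0$. It is \emph{balanced} if it is weakly expanding and $|U|=|W|$. In a weakly expanding pencil, $X$ is \emph{critical} if $|LX|=|X|$, and we then identify $X$ with the balanced subpencil $(X,LX)$.
\end{defi}

\begin{lemma}
Kernels and cokernels of morphisms between balanced pencils are balanced, and so are extensions of balanced pencils.
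\end{lemma}

\begin{proof}
The ratio $|U|/|W|$ is multiplicative in exact sequences. A pencil of ratio $1$ is balanced if and only if all its subpencils have ratio at most $1$, or equivalently all its quotients have ratio at least $1$. The image of a morphism between balanced pencils therefore has ratio $1$, and so do its kernel and cokernel. These inherit the condition on subpencils and on quotients, respectively. Finally, a subpencil of an extension is an extension of subpencils.
\end{proof}

Balanced pencils thus form an abelian category $\cC$ whose objects have finite length. The subobjects of $L\in\cC$ are its critical submodules. For a simple object $S$, the ring $\End(S)$ is a finite field, whose order we call $q_S$. The maximal ideal of $K$ is nilpotent, so it acts on $S$ as zero, and $q_S$ is a power of $q$. Since $\ker S(A)$ is a vector space over $\End(S)$, the number $Z_n(S)$ is a power of $q_S$.

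Call $L\in\cC$ \emph{inactive} if $L(a)$ is bijective for all $a\in\Delta$, and \emph{active} otherwise. A pencil is inactive exactly when all its composition factors are. In that case $L(A)$ is bijective, being block triangular with bijective diagonal blocks. Write $[L:S]$ for the multiplicity of $S$ as a composition factor of $L$. By \eqref{eq:snake},
\begin{equation}\label{eq:dominate}
Z_n(L)\leq\prod_SZ_n(S)^{[L:S]}.
\end{equation}
Here and below, sums and products over $S$ run over isomorphism classes of \emph{active} simple pencils. We set $\len(L)=\sum_S[L:S]$.

It is convenient to discard inactive pencils by passing to the Serre quotient $\bar\cC$ of $\cC$ by them \cite[Chapter III]{Gab}. The functor $\cC\to\bar\cC$ is exact. The simple objects of $\bar\cC$ are the active simple pencils, with the same morphisms between them, and $L$ has length $\len(L)$ in $\bar\cC$. By \eqref{eq:snake}, the functors $\ker L(A)$ and $\ker L(a)$, for $a\in\Delta$, descend to left exact functors on $\bar\cC$.

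\begin{defi}\label{def:nu}
Let $\nu(L)$ be the number of composition series of $L$ in $\bar\cC$. Equivalently, $\nu(L)$ counts the chains of critical submodules $0=X_0\subset\cdots\subset X_{\len(L)}$ in which each $X_j/X_{j-1}$ has $\len$ equal to $1$ and has no nonzero inactive quotient.
\end{defi}

The two descriptions agree because each subobject in $\bar\cC$ has exactly one representative with no nonzero inactive quotient, namely its smallest one. One applies this successively to $L$, $L/X_1$, and so on.

\begin{lemma}\label{lem:nu}
For an active simple $S$ we have $\nu(S^{\oplus b})=\prod_{i=1}^b(q_S^i-1)/(q_S-1)$. For $L,L'\in\cC$,
\[
\frac{\nu(L\oplus L')}{\len(L\oplus L')!}\geq\frac{\nu(L)}{\len(L)!}\cdot\frac{\nu(L')}{\len(L')!},
\]
with equality if and only if $L$ and $L'$ have no common active composition factor.
\end{lemma}

\begin{proof}
Subobjects of $S^{\oplus b}$ correspond to subspaces of $\End(S)^b$, which gives the first formula. The inequality comes from counting those composition series whose terms all have the form $X\oplus X'$. By Goursat's lemma, subobjects of another form exist exactly when $L$ and $L'$ have isomorphic nonzero subquotients in $\bar\cC$.
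\end{proof}

The dual pencil $L^\vee$ consists of the maps $L_s^\vee:W^\vee\to U^\vee$, where $U^\vee=\operatorname{Hom}_K(U,K)$. For any pencil put $\kappa(L)=\max_X\log_q(|X|/|LX|)\geq0$.

\begin{lemma}\label{lem:three}
Every pencil $L$ has subpencils $\Lc\subset L'\subset L$ such that $(\Lc)^\vee$ is expanding, $\Lb:=L'/\Lc$ is balanced, and $\Lx:=L/L'$ is expanding. Both $\Lc$ and $L'$ have ratio $|U|/|W|$ equal to $q^{\kappa(L)}$.
\end{lemma}

\begin{proof}
Among the submodules attaining $\kappa(L)$, choose a minimal one $X$ and a maximal one $X'\supset X$. Put $\Lc=(X,LX)$ and $L'=(X',LX')$. Then $\Lb$ is balanced by the definition of $\kappa$, and $\Lx$ is expanding by the maximality of $X'$. By the minimality of $X$, every proper subpencil of $\Lc$ has ratio less than $q^{\kappa(L)}$. So every nonzero quotient of $\Lc$ has ratio greater than $1$, and $(\Lc)^\vee$ is expanding.
\end{proof}

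\subsection{Linearization and factorization}

In this subsection $K=\F_q$, and we view a pencil as the matrix $L_0+\sum_sx_sL_s$ over $R$. Two matrices over $R$ are \emph{equivalent} if they differ by invertible factors on the left and right. They are \emph{stably equivalent} if they become equivalent after taking direct sums with identity matrices. Stably equivalent square matrices have isomorphic cokernels over $R$, and one is active, or invertible, exactly when the other is.

A \emph{linearization} of $P$ is a pencil
\[
L=\begin{pmatrix}L_{11}&L_{12}\\L_{21}&L_{22}\end{pmatrix}\quad\text{with $L_{22}$ invertible over $R$ and}\quad P=L_{11}-L_{12}L_{22}^{-1}L_{21}.
\]
It is equivalent to $P\oplus I$, so $|\ker P(A)|=Z_n(L)$.

Linearizations exist by Higman's trick \cite{Hig}, over any commutative coefficient ring. A term $bz^{-1}c$ in the $(i,j)$ entry can be removed by adding a new column with $-b$ in row $i$, a new row with $c$ in column $j$, and $z$ in the new corner. One does this first with $z=x_s$ to remove all inverse letters, and then with $z=1$ to shorten the monomials.

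\begin{lemma}\label{lem:factor}
Let $L$ be a linearization of a matrix $P$ with $b$ columns, and let $S_1,\ldots,S_t$ be the successive quotients in a composition series of $\Lb$ in $\cC$. Then
\[
P=B\,Q_t\cdots Q_1\,C,
\]
where $B$ has $b-\kappa(L)$ columns and each $Q_i$ is square and stably equivalent to $S_i$. If $L$ is balanced, one may take $B=C=I$.
\end{lemma}

\begin{proof}
In suitable bases $L$ is block upper-triangular, with diagonal blocks $\Lc,S_1,\ldots,S_t,\Lx$. Apply repeatedly the identity
\[
\begin{pmatrix}D&H\\0&D'\end{pmatrix}=\begin{pmatrix}I&0\\0&D'\end{pmatrix}\begin{pmatrix}I&H\\0&I\end{pmatrix}\begin{pmatrix}D&0\\0&I\end{pmatrix},
\]
and absorb the invertible factors. This gives a factorization of the required kind for $P\oplus I_h$, where $h$ is the size of $L_{22}$, with square factors of size $b+h-\kappa(L)$.

It remains to cancel $I_h$. View the factorization as a chain of maps $M_0\to M_1\to\cdots\to M_s$ of free right modules. Let $\iota_i:R^h\to M_i$ be the inclusion of the last $h$ coordinates followed by the first $i$ maps. Let $\pi_i:M_i\to R^h$ be the remaining maps followed by projection to the last $h$ coordinates. Then $\pi_i\iota_i=I_h$, so $M_i=\ker\pi_i\oplus\im\iota_i$. Every map in the chain respects these decompositions and is an isomorphism on the second summands.

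Submodules of free $R$-modules are free \cite{Cohn,Lew}, and their ranks are well defined because $R$ maps onto a field. So $\ker\pi_i$ is free of rank $h$ less than that of $M_i$. Restricting the chain to these kernels gives the factorization of $P$.
\end{proof}

In particular, if $P$ is square and $\rho(P)$ equals its size, then $\kappa(L)=0$ and $L$ is balanced.

\begin{lemma}\label{lem:irred}
Let $f\in R$ be active and absolutely irreducible, with linearization $L$. Then $L$ is balanced and $\len(L)=1$. Its active composition factor $S$ has $q_S=q$, and the cokernel of $S$ over $R$ is $R/fR$.
\end{lemma}

\begin{proof}
Since $f\neq0$, the pencil $L$ is balanced. Lemma \ref{lem:factor} gives $f=f_t\cdots f_1$ with $f_i$ stably equivalent to $S_i$. As $f$ is irreducible, exactly one $S_i=S$ is not invertible over $R$, and it is stably equivalent to $f$. Hence $S$ is active with cokernel $R/fR$, and the other factors are inactive.

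Suppose that $E=\End(S)$ has degree $e\geq2$ over $\F_q$. The algebra $E\otimes E\cong E^e$ acts on $S\otimes E$ and splits it into $e$ Galois conjugate square pencils. If one of them were invertible over $R\otimes E$ then all would be, which is impossible because $S$ is active. So $L\otimes E$ has at least two non-invertible composition factors. This contradicts the first paragraph, applied over $E$.
\end{proof}

\section{Moments of the limit and of the prelimit}\label{sec:moments}

\subsection{The limiting moment problem}

The next lemma uses an entire function vanishing on a geometric progression, a device of Heath-Brown \cite{HB} that is also central in \cite{Wood,NVP}. Here it is applied only to some of the coordinates, and it cuts off the others as well.

\begin{lemma}\label{lem:unique}
Fix $q_1,\ldots,q_r>1$, $\chi_1,\ldots,\chi_r>0$ and integers $l_{ij}\geq0$. Consider nonnegative random vectors $(Y_1,\ldots,Y_r,Y_1',\ldots,Y_s')$ such that $Y_j\in q_j^{\Z}\cup\{0\}$, $Y_i'\leq\prod_jY_j^{l_{ij}}$, and
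\[
\E\prod_jY_j^{b_j}=\prod_j\left(\frac{\chi_j^{b_j}}{b_j!}\prod_{i=1}^{b_j}(q_j^i-1)\right)\qquad\text{for all }b_1,\ldots,b_r\in\Z_{\geq0}.
\]
Then $Y_1,\ldots,Y_r$ are almost surely positive. Two such vectors with the same mixed moments have the same law.
\end{lemma}

\begin{proof}
By Euler's identity,
\[
F_j(y):=\prod_{i\geq1}(1-q_j^{-i}y)=\sum_{b\geq0}\frac{(-y)^b}{\prod_{i=1}^b(q_j^i-1)}.
\]
On $q_j^\Z\cup\{0\}$, this function takes values in $[0,1]$ and vanishes for $y>1$. For $x\in\Z$ let $\Psi_x=\prod_jF_j(q_j^{-x}Y_j)$.

Let $\Pi$ be a monomial in the coordinates of the vector, so that $\Pi\leq\prod_jY_j^{l_j}$ for some integers $l_j\geq0$. Expand $\Psi_x$ in $\E[\Pi\Psi_x]$. The term with index $(b_1,\ldots,b_r)$ has absolute value at most
\[
\prod_jq_j^{-xb_j+l_j(b_j+l_j)}\frac{\chi_j^{b_j+l_j}}{(b_j+l_j)!},
\]
which is summable. Hence $\E[\Pi\Psi_x]$ is determined by the mixed moments. The law of the vector weighted by $\Psi_x$ is a compactly supported measure, so it is determined by these numbers. As $x\to\infty$ we have $\Psi_x\to1$ boundedly, which recovers the law itself.

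Finally, $\Pr(Y_j=0)\leq\E F_j(q_j^{-x}Y_j)=\exp(-\chi_jq_j^{-x})$, and this tends to $0$ as $x\to-\infty$.
\end{proof}

\subsection{The expected size of the kernel}

\begin{prop}\label{prop:moments}
For each active simple pencil $S$ there is a constant $\chi_S\in(0,\infty)$ such that every balanced pencil $L$ satisfies
\begin{equation}\label{eq:moments}
\lim_{n\to\infty}\frac{\E Z_n(L)}{n^{\len(L)}}=\frac{\nu(L)}{\len(L)!}\prod_S\big((q_S-1)\chi_S\big)^{[L:S]}.
\end{equation}
If $L$ is expanding, then $\sup_n\E Z_n(L)<\infty$.
\end{prop}

For the pencil $x_1$ acting on a finite abelian group, with $\delta$ distributed as $\xi$, formula \eqref{eq:moments} is proved in \cite[Section 3]{Mtri}. We borrow from there the idea of describing a vector by a skeleton filled in with uniform random coordinates. For a general pencil, a move between critical submodules takes an unbounded number of steps. Lemma \ref{lem:gap} is what controls these moves.

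Fix a weakly expanding pencil $L$. We call elements of $U$ \emph{letters}, and elements $N\in\{0,1,\ldots,\infty\}^U$ \emph{states}. For a state $N$, take independent random vectors $\eta_v\in K^d$, $v\in U$, where $\eta_v$ is a sum of $N_v$ independent copies of $\xi$ if $N_v<\infty$ and is uniform if $N_v=\infty$. With $\delta$ independent of these, put
\[
\Sigma_N=\sum_{v\in U}L^\circ(\eta_v)v,\qquad\omega(N,u)=\Pr\big(L(\delta)u+\Sigma_N=0\big).
\]
Reading the letter $u$ in the state $N$ has weight $\omega(N,u)$ and increases $N_u$ by one. The \emph{weight} of a string, from a given initial state, is the product of the weights of its letters.

The block rows of $L(A)$ are independent, so $\Pr(L(A)v=0)$ is the weight of the string $v_nv_{n-1}\cdots v_1$ from the state $0$. Thus $\E Z_n(L)$ is the total weight of all strings of length $n$. The coordinate $N_0$ has no effect on weights.

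Let $X(N)$ be the submodule generated by $\{v:N_v>0\}$. Call a submodule $X$ \emph{closed} if $LX=L^\circ X$. Let $\infty_X$ be the state equal to $\infty$ on $X$ and to $0$ elsewhere. We use three simple facts.

\begin{enumerate}
\item[(F1)] There are $C<\infty$ and $0<\theta<1$ such that replacing $N_v$ by $\infty$ changes $\omega(N,u)$ by at most $C\theta^{N_v}$. This holds because the random walk on $K^d$ with steps $\xi$ converges exponentially fast to the uniform law.
\item[(F2)] If $X(N)$ is closed and $\omega(N,u)>0$, then $X(N)+Ku$ is closed. Indeed, $L_0u\in L^\circ(X(N)+Ku)$.
\item[(F3)] If $X$ is closed and critical, the total weight from $\infty_X$ of the strings of length $n$ is $\E Z_n(L/X)$. Indeed, for $N\geq\infty_X$ the law of $\Sigma_N$ is invariant under translation by $LX$. So $\omega(N,u)$ is $|LX|^{-1}$ times the probability that the same equation holds modulo $LX$. Each string over $U/X$ has $|X|^n=|LX|^n$ lifts.
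\end{enumerate}

\begin{lemma}\label{lem:gap}
There is $c\in(0,1)$ with the following property. If $X(N)$ is closed and $N$ is not of the form $\infty_X$ with $X$ critical, then
\[
\sum_{u:\,N_u=\infty}\omega(N,u)\leq1-c.
\]
\end{lemma}

\begin{proof}
Let $V=\{u:N_u=\infty\}$, let $Y$ be the submodule it generates, and let $X=X(N)$. Write $\Sigma_N=\Sigma'+\Sigma''$, where $\Sigma'$ collects the terms with $v\in V$. Then $\Sigma'$ is uniform on $L^\circ Y$. If $y$ is an independent uniform element of $Y$, then $L(\delta)y+\Sigma'$ is uniform on $L(\delta)Y+L^\circ Y=LY$. Therefore
\begin{equation}\label{eq:gap}
\sum_{u\in V}\omega(N,u)\leq\sum_{u\in Y}\omega(N,u)=\frac{|Y|}{|LY|}\Pr(\Sigma''\in LY).
\end{equation}
If $Y$ is not critical, this is at most $1/q$.

Suppose that $Y$ is critical and $Y\neq X$. Then $|L^\circ X|=|LX|\geq|X|>|LY|$, so some $v$ with $0<N_v<\infty$ has $L^\circ(Kv)\not\subset LY$. The homomorphism $a\mapsto L^\circ(a)v$ from $K^d$ to $W/LY$ is nonzero, hence is not constant on the support of $\xi$. Condition on everything except one copy of $\xi$ in $\eta_v$. This shows that \eqref{eq:gap} is at most $1-\alpha$, where $\alpha$ is the mass of the smallest atom of $\xi$.

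In the remaining case $Y=X$ is critical and $V\subsetneq X$. Then $\Sigma_N$ is uniform on $LX$, so $\omega(N,u)=1/|X|$ for $u\in X$. The sum over $V$ is at most $1-1/|U|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
Let $G$ be geometric on $\{1,2,\ldots\}$ with success probability $1/|U|$. Choose an integer $M\geq1$ so large that $\eps:=C|U|\theta^M$ satisfies
\begin{equation}\label{eq:M}
|U|\eps\leq c/2,\qquad\E\exp\left(\frac{|U|\eps}{1-\theta}\,G\right)<\infty.
\end{equation}
The \emph{type} $\bar N$ of a state $N$ is obtained by replacing all coordinates $N_v\geq M$ by $\infty$. By (F1), $\omega(N,u)\leq\omega(\bar N,u)+\eps$. We start all strings from a state $\infty_{X_0}$ with $X_0$ closed and critical. By (F2), we may and do consider only strings along which $X(N)$ stays closed.

\emph{Step 1: skeletons.} Say that $N$ is \emph{settled at $X$} if $\bar N=\infty_X$ with $X$ closed and critical. A letter of $X$ read in such a state is \emph{idle}. Idle letters do not change the type. So deleting them from a string leaves a string without idle letters, which we call a \emph{skeleton}. For a skeleton $\sigma$, let $\hat w(\sigma)$ be the product of $\omega(\bar N,u)+\eps$ over its letters. Then
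\begin{equation}\label{eq:summable}
\sum_\sigma\hat w(\sigma)<\infty.
\end{equation}
Indeed, at most $M|U|$ letters of a skeleton change the type. Every other letter $u$ is read in an unsettled state with $\bar N_u=\infty$. By Lemma \ref{lem:gap} and \eqref{eq:M}, the runs of $j$ such letters at a fixed type contribute at most $(1-c/2)^j$ in total.

The settled states of a skeleton occur at submodules $X_0\subsetneq X_1\subsetneq\cdots\subsetneq X_r$, once each. They cut the skeleton into pieces $\beta_1,\ldots,\beta_r$ and a possibly empty tail. We call $\beta_j$ a \emph{bridge} from $X_{j-1}$ to $X_j$. The strings with skeleton $\sigma$ are obtained by inserting an arbitrary string over $X_j$ at the state settled at $X_j$, for each $j$. Let $w_\sigma(n_0,\ldots,n_r)$ be their total weight when the insertions have lengths $n_0,\ldots,n_r$.

\emph{Step 2: the inserted letters.} Take the $j$th insertion to consist of the first $n_j$ terms of an iid uniform sequence in $X_j$, independently for each $j$. Multiply the weight of each of its letters by $|X_j|$. The expectation of the resulting product of factors is $w_\sigma(n_0,\ldots,n_r)$.

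If $N$ is settled at $X$ and $y\in X$, then $\omega(\bar N,y)=1/|X|$, and (F1) gives
\[
\big|\,|X|\,\omega(N,y)-1\big|\leq\eps\sum_{v\in X}\theta^{N_v-M}.
\]
So the distances from $1$ of the factors in the $j$th insertion are bounded, term by term, by a series with sum
\[
D_j=\eps\sum_{v\in X_j}\sum_{i\geq0}\theta^iG_{v,i}.
\]
Here $G_{v,i}$ is the number of terms of the $j$th sequence that are preceded in it by exactly $i$ copies of $v$. It is geometric with success probability $1/|X_j|$. By Jensen's inequality and \eqref{eq:M}, $\E e^{D_j}<\infty$. The whole product is at most $\hat w(\sigma)e^{D_0+\cdots+D_r}$, and the $D_j$ are independent. Hence
\begin{equation}\label{eq:uniform}
w_\sigma(n_0,\ldots,n_r)\leq C'\hat w(\sigma)
\end{equation}
for a constant $C'$ depending only on $L$, $\xi$ and $M$.

If $L$ is expanding, its only critical submodule is $0$, so $r=0$ for every skeleton. Then \eqref{eq:summable} and \eqref{eq:uniform} show that $\E Z_n(L)$ is bounded. From now on $L$ is balanced.

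For a bridge $\beta$ from $X$ to $X'$, read $\beta$ from the state $\infty_X$, and then read an infinite iid uniform sequence in $X'$ with the weight of each of its letters multiplied by $|X'|$. Let $\gamma(\beta)$ be the expectation of the resulting infinite product, and let $\Gamma(X,X')$ be the sum of $\gamma(\beta)$ over these bridges. This sum is empty unless $X$ and $X'$ are closed.

Suppose that $\sigma$ has empty tail, and let all $n_j\to\infty$. Almost surely, the number of occurrences before $\beta_j$ of each letter of $X_{j-1}$ tends to infinity, and no other letter occurs before $\beta_j$. By (F1), each factor belonging to $\beta_j$ or to the $j$th insertion converges to the corresponding factor in the definition of $\gamma(\beta_j)$. The series $D_j$ controls the tails of the products. By dominated convergence,
\begin{equation}\label{eq:product}
w_\sigma(n_0,\ldots,n_r)\longrightarrow\gamma(\beta_1)\cdots\gamma(\beta_r).
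\end{equation}

\emph{Step 3: the sum over skeletons.} We need the following observation.
\begin{itemize}
\item[($*$)] Let $X\subset X'$ be critical with $X'/X$ inactive. If $X(N)\subset X$ and $u\in X'\setminus X$, then $\omega(N,u)=0$.
\end{itemize}
Otherwise $L(a)u\in LX$ for some $a\in\Delta$, and $(X'/X)(a)$ would not be injective.

Let $Y\supset X_0$ be critical, let $l=\len(Y/X_0)$, and consider the strings with letters in $Y$. By ($*$), the skeleton of such a string of positive weight has $\len(X_j/X_{j-1})\geq1$ for every $j$, so $r\leq l$. If $r=l$, then $Y/X_r$ is inactive and the tail is empty, again by ($*$).

For a fixed skeleton and total length $n$, there are $(1+o(1))n^r/r!$ choices of $(n_0,\ldots,n_r)$, and never more than $(n+1)^r$. The proportion of them with some $n_j$ below a given bound tends to $0$. Apply (F3) to the pencil $Y$, and use \eqref{eq:summable}, \eqref{eq:uniform}, \eqref{eq:product} and dominated convergence. We obtain
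\begin{equation}\label{eq:chains}
\lim_{n\to\infty}\frac{\E Z_n(Y/X_0)}{n^l}=\frac1{l!}\sum\prod_{j=1}^l\Gamma(X_{j-1},X_j)<\infty,
\end{equation}
where the sum is over critical chains $X_0\subset X_1\subset\cdots\subset X_l\subset Y$ with all $\len(X_j/X_{j-1})=1$. In particular, $c_S:=\lim_n\E Z_n(S)/n$ exists for every active simple $S$. Define $\chi_S=c_S/(q_S-1)$.

\emph{Step 4: positivity of $c_S$.} Take $L=S$, so that $c_S=\Gamma(0,U)$. The maximal ideal of $K$ kills $S$, so by \eqref{eq:hyp} the map $L^\circ(\xi)$ vanishes with positive probability. Hence a letter of positive weight in one state has positive weight in every later state. In particular, a concatenation of strings of positive weight from $0$ has positive weight.

Let $V$ be the set of letters occurring in such strings, and let $X$ be the submodule it generates. There is a string of positive weight containing each letter of $V$ as often as we like. So $X$ is closed, and we may arrange that $\Sigma_N$ has support $L^\circ X=LX$ at the end of this string. Choose $a\in\Delta$ with $L(a)$ singular. Every letter of $L(a)^{-1}(LX)$ can be read next with positive weight, so
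\[
X\subset L(a)^{-1}(LX)\subset V\subset X.
\]
Thus $X$ contains $\ker L(a)\neq0$, and $L(a)$ embeds $U/X$ in $W/LX$. The latter gives $|LX|\leq|X|$, so $X$ is critical. Since $S$ is simple, $V=X=U$.

It follows that some bridge $\beta$ from $0$ to $U$ has positive weight. Every nonzero letter occurs in $\beta$, so all factors in the definition of $\gamma(\beta)$ are positive. Their distances from $1$ are almost surely summable. Hence $\gamma(\beta)>0$ and $c_S>0$.

\emph{Step 5: the value of $\Gamma$.} Return to a general balanced $L$. Let $X\subset X'$ be critical, with $X$ closed and $\len(X'/X)=1$, and let $S$ be the active factor of $X'/X$. If $X'/X$ has a nonzero inactive quotient $X'/X''$, then by ($*$) no bridge to $X'$ of positive weight can leave $X''$. So $\Gamma(X,X')=0$.

Otherwise, \eqref{eq:chains} with $(X_0,Y)=(X,X')$ has a single term. Since $Z_n(X'/X)=Z_n(S)$, it gives $\Gamma(X,X')=c_S$. This is positive, so $X'$ is closed as well.

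By induction along the chain, the nonzero terms of \eqref{eq:chains} with $(X_0,Y)=(0,U)$ are indexed by exactly the chains in Definition \ref{def:nu}. Each of them equals $\prod_Sc_S^{[L:S]}$, which proves \eqref{eq:moments}.
\end{proof}

\section{Asymptotic analysis of the ranks}\label{sec:asymptotics}

We first prove a version of Theorem \ref{thm:rank} for pencils, which also identifies the limit. Realize the tuples $A$ of all sizes as the top-left corners of one infinite array. Then $Z_n(L)$ is nondecreasing in $n$. If $L$ is expanding, Proposition \ref{prop:moments} shows that $\log_qZ_n(L)$ is almost surely eventually constant. We write $\cK(L)$ for its final value.

\begin{thm}\label{thm:pencil}
Let $\cS$ be a finite set of isomorphism classes of active simple pencils, and let $\cC_\cS$ be the class of balanced pencils whose active composition factors lie in $\cS$. Choose $e\geq1$ such that $q^e$ is a power of $q_S$ for all $S\in\cS$. The following hold in the regime \eqref{eq:regime} with $m\in e\Z$.

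\textup{(a)} The variables $\log_qZ_n(L)-\len(L)m$, for $L\in\cC_\cS$, converge jointly in distribution to $\Z$-valued variables $\cL_\tau(L)$. The joint law of the limits is characterized by the relations
\[
\cL_\tau(L\oplus L')=\cL_\tau(L)+\cL_\tau(L'),\qquad\cL_\tau(L)\leq\sum_S[L:S]\,\cL_\tau(S),\qquad q^{\cL_\tau(S)}\in q_S^\Z,
\]
together with
\begin{equation}\label{eq:limitmoments}
\E\,q^{\cL_\tau(L)}=\frac{\nu(L)}{\len(L)!}\prod_S\big((q_S-1)\chi_S\tau\big)^{[L:S]}.
\end{equation}
Two limits $\cL_\tau(L)$ and $\cL_\tau(L')$ are independent if and only if $L$ and $L'$ have no common active composition factor.

\textup{(b)} Jointly over all pencils $L$ with $\Lb\in\cC_\cS$,
\[
\log_qZ_n(L)-\kappa(L)n-\len(\Lb)m\longrightarrow\cL_\tau(\Lb)+\cK(\Lx)+\cK'((\Lc)^\vee)
\]
in distribution. Here $\cK'$ is a copy of the family $\cK$, and the families $\cL_\tau,\cK,\cK'$ are independent.
\end{thm}

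The moments give convergence of the rescaled kernel sizes in $[0,\infty)$. To exclude the value $0$, and to separate the three parts in (b), we must bound the connecting map $\partial$ in \eqref{eq:snake}.

For an interval $I\subset[1,n]$, let $A_I$ be the tuple of submatrices with rows and columns in $I$. Put $Z_I(L)=|\ker L(A_I)|$ and $Z_I^*(L)=|\cok L(A_I)|$, and abbreviate $Z^*_{[1,n]}$ to $Z_n^*$. For balanced pencils $Z_I=Z_I^*$.

\begin{lemma}\label{lem:cut}
Let $I=[1,h]$ and $J=(h,n]$. For every pencil, $Z_I\leq Z_n$ and $Z_J^*\leq Z_n^*$. For an exact sequence $0\to L'\to L\to L''\to0$,
\[
1\leq\frac{Z_n(L')Z_n(L'')}{Z_n(L)}=\frac{Z_n^*(L')Z_n^*(L'')}{Z_n^*(L)}\leq\frac{Z_n(L'')}{Z_I(L'')}\cdot\frac{Z_n^*(L')}{Z_J^*(L')}.
\]
\end{lemma}

\begin{proof}
By triangularity, $L(A)$ maps vectors supported on $I$ to vectors supported on $I$. So $\ker L(A_I)$ embeds in $\ker L(A)$, and restriction to $J$ maps $\cok L(A)$ onto $\cok L(A_J)$.

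By \eqref{eq:snake}, the two middle ratios both equal $|\im\partial|$. An element of $\ker L''(A_I)$ has a lift supported on $I$, whose image under $L(A)$ is again supported on $I$. Hence $\partial$ maps $\ker L''(A_I)$ into the kernel of $\cok L'(A)\to\cok L'(A_J)$. That kernel has order $Z_n^*(L')/Z_J^*(L')$, and $\ker L''(A_I)$ has index $Z_n(L'')/Z_I(L'')$ in the domain of $\partial$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
(a) Put $Y_n(L)=q^{-\len(L)m}Z_n(L)$. A mixed moment of these variables is $\E Y_n$ of a direct sum, so by Proposition \ref{prop:moments} it converges to the right side of \eqref{eq:limitmoments} for that sum. Consider the vector formed by the $Y_n(S)$, $S\in\cS$, and finitely many other $Y_n(L)$. It is tight, and every subsequential limit has the limiting moments. Such a limit satisfies the hypotheses of Lemma \ref{lem:unique}, by \eqref{eq:dominate}, Lemma \ref{lem:nu} and the choice of $e$. So the $Y_n(L)$ converge jointly to nonnegative variables $Y(L)$, with $Y(S)>0$ almost surely.

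We claim that for every balanced $L$,
\begin{equation}\label{eq:tight}
\log_qZ_n(L)-\len(L)\log_qn,\quad n\geq1,\quad\text{is a tight sequence.}
\end{equation}
This is trivial for inactive $L$. For an active simple $L$ it follows from the previous paragraph, because every sequence $n\to\infty$ has a subsequence satisfying \eqref{eq:regime} with $m\in e\Z$ and some $\tau$. Suppose it holds for $L'$ and $L''$, and let $L$ be an extension of them. With $h=\lfloor n/2\rfloor$, the upper bound in Lemma \ref{lem:cut} is tight, since $A_I$ and $A_J$ are copies of our model of sizes $h$ and $n-h$. So \eqref{eq:tight} holds for $L$, and the claim follows by induction.

Hence $Y(L)\in q^\Z$ almost surely, and we set $\cL_\tau(L)=\log_qY(L)$. The stated relations pass to the limit, and they characterize the law by Lemma \ref{lem:unique}.

Suppose that $L$ and $L'$ have no common active factor. Consider $Y(L)$ together with the $Y(S)$ for its active factors, and the same for $L'$. By Lemma \ref{lem:nu}, the joint moments of these two vectors are those of independent copies. So they are independent by Lemma \ref{lem:unique}. If there is a common active factor, Lemma \ref{lem:nu} gives $\E[Y(L)Y(L')]>\E Y(L)\,\E Y(L')$.

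(b) Let $h=\lfloor\sqrt n\rfloor$, and write $\doteq$ for equality with probability tending to $1$. We first show that for every balanced pencil $B$,
\begin{equation}\label{eq:bulk}
Z_n(B)\doteq Z_{[1,n-h]}(B)\doteq Z_{(h,n]}(B)\doteq Z_{(h,n-h]}(B).
\end{equation}
Let $Z'$ be any of the last three variables, and let $l=\len(B)$. By Lemma \ref{lem:cut} and $Z=Z^*$, we have $Z'\leq Z_n(B)$. By Proposition \ref{prop:moments}, $\E[Z_n(B)-Z']=o(n^l)$. Both variables are powers of $q$, so if they differ, they differ by at least $Z_n(B)/2$. For $\eps>0$ this gives
\[
\Pr(Z'\neq Z_n(B))\leq\Pr(Z_n(B)<\eps n^l)+\frac{2\,\E[Z_n(B)-Z']}{\eps n^l}.
\]
Letting $n\to\infty$ and then $\eps\to0$ proves \eqref{eq:bulk}, by \eqref{eq:tight}.

Next,
\begin{equation}\label{eq:corners}
Z_n(\Lx)\doteq Z_{[1,h]}(\Lx),\qquad Z_n^*(\Lc)\doteq Z^*_{(h,n]}(\Lc)\doteq Z^*_{(n-h,n]}(\Lc).
\end{equation}
The first statement holds because $Z_n(\Lx)$ is eventually constant. For the second, reflect the matrices in the antidiagonal. This preserves the law of $A$ and exchanges initial and final intervals. It also turns cokernels of $\Lc$ into duals of kernels of the expanding pencil $(\Lc)^\vee$.

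Let $L'$ be as in Lemma \ref{lem:three}. Apply Lemma \ref{lem:cut} to $0\to\Lc\to L'\to\Lb\to0$, cutting at $n-h$. By \eqref{eq:bulk} and \eqref{eq:corners},
\[
Z_n^*(L')\doteq Z_n^*(\Lc)\,Z_n(\Lb).
\]
The same identity holds for $A_{(h,n]}$, which is a copy of the model of size $n-h$. Comparing the two, again by \eqref{eq:bulk} and \eqref{eq:corners}, gives $Z_n^*(L')\doteq Z^*_{(h,n]}(L')$.

Now apply Lemma \ref{lem:cut} to $0\to L'\to L\to\Lx\to0$, cutting at $h$. It gives $Z_n(L)\doteq Z_n(L')Z_n(\Lx)$. Since $Z_n(L')=q^{\kappa(L)n}Z_n^*(L')$, we conclude that
\[
Z_n(L)\doteq q^{\kappa(L)n}\,Z_{[1,h]}(\Lx)\,Z_{(h,n-h]}(\Lb)\,Z^*_{(n-h,n]}(\Lc).
\]
The three random factors depend on disjoint sets of entries. Part (a) and the definition of $\cK$ give their limits, jointly in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $P$ have $b$ columns and linearization $L$, and put $\rho^*=b-\kappa(L)$ and $\ell^*=\len(\Lb)$. We have $\rank P(A)=bn-\log_qZ_n(L)$. So Theorem \ref{thm:pencil}(b) gives the joint convergence with $\rho^*,\ell^*$ in place of $\rho(P),\ell(P)$. By passing to subsequences, it also gives
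\begin{equation}\label{eq:star}
\rank P(A)=\rho^*n-\ell^*\log_qn+O(1).
\end{equation}

It remains to identify the coefficients. Lemma \ref{lem:factor} shows that $\rho(P)\leq\rho^*$. The reverse inequality follows from \eqref{eq:star} and the bound $\rank P(A)\leq\rho(P)n$. Lemma \ref{lem:factor} now also shows that $\ell(P)\geq\ell^*$.

Conversely, let $P=BQ_1\cdots Q_\ell C$ with active $Q_i$ of size $\rho=\rho(P)$. Each $Q_i$ has inner rank $\rho$, so its linearization $L^{(i)}$ is balanced, and $\len(L^{(i)})\geq1$. Form the block upper bidiagonal pencil $\hat L$ with diagonal blocks $L^{(\ell)},\ldots,L^{(1)}$ and superdiagonal blocks $\left(\begin{smallmatrix}-I_\rho&0\\0&0\end{smallmatrix}\right)$. It is balanced, and $\len(\hat L)\geq\ell$. After the invertible blocks $L^{(i)}_{22}$ are eliminated, the equations for $\ker\hat L(A)$ become
\[
Q_\ell(A)v_\ell=v_{\ell-1},\quad\ldots,\quad Q_2(A)v_2=v_1,\quad Q_1(A)v_1=0.
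\]
So $Z_n(\hat L)=|\ker(Q_1\cdots Q_\ell)(A)|$. By \eqref{eq:tight},
\[
\rank P(A)\leq\rank(Q_1\cdots Q_\ell)(A)\leq\rho n-\ell\log_qn+O(1).
\]
Comparison with \eqref{eq:star} gives $\ell\leq\ell^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
Fix $k$ and one polynomial $f=f_j$. We treat the two cases together.
\begin{itemize}
\item Over $\F_q$, let $K=\F_q$, $\cO=\F_q[T]/(T^k)$ and $\pi=T$. Let $L$ be a linearization of $f$, and obtain $\tilde L$ by subtracting $T$ from its top-left entry.
\item Over $\Z_p$, let $K=\cO=\Z/p^k\Z$ and $\pi=p$. Let $\tilde L$ be a linearization of $f$, and let $L$ be its reduction modulo $p$.
\end{itemize}
By Lemma \ref{lem:irred}, $L$ is isomorphic in $\bar\cC$ to a simple pencil $S$ with $q_S=q$. So the limit \eqref{eq:chi} exists and equals $\chi_S$.

For a finite $\cO$-module $G$, let $\Phi(G)$ be the pencil given by $\tilde L$ acting on column vectors with entries in $G$. The functor $\Phi$ is exact, and $\Phi(\cO/\pi)=L$. Hence $\Phi(G)$ is balanced, all its active factors are $S$, and their number is the length $\len(G)$ of $G$. The kernel of $\Phi(G)(A)$ is isomorphic to $\{v\in G^n:f(A)v=Tv\}$ in the first case, and to $\{v\in G^n:f(A)v=0\}$ in the second. So for $1\leq i\leq k$,
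\begin{equation}\label{eq:partial}
Z_n(\Phi(\cO/\pi^i))=|\ker f(A)^i|,\quad\text{respectively}\quad|\Gamma_j/p^i\Gamma_j|.
\end{equation}
The logarithms of these numbers are the partial sums of the quantities in the theorem.

We claim that $\nu(\Phi(G))$ equals the number $\nu(G)$ of composition series of $G$. By induction and exactness, it suffices to show that $H\mapsto\Phi(H)$ is a bijection from the simple submodules of $G$ to the simple subobjects of $\Phi(G)$ in $\bar\cC$. Let $G[\pi]\cong\F_q^g$ be the kernel of $\pi$ on $G$. Since $q_S=q$, the simple subobjects of $\Phi(G[\pi])\cong S^{\oplus g}$ correspond to the lines in $G[\pi]$. So we need only show that $\Phi(G[\pi])$ is the whole socle $S^{\oplus g'}$ of $\Phi(G)$.

In the second case this holds because $p$ kills $S$, and $\Phi(G[p])$ is the kernel of $p$ on $\Phi(G)$. In the first case, choose $a\in\Delta$ with $f(a)=0$. Then $\ker\Phi(G)(a)\cong G[T]$ has dimension $g$, and $\ker S(a)$ has dimension $1$. Left exactness gives $g'\leq g$, and the claim follows.

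Now let $j$ vary. By Lemma \ref{lem:irred}, the simple pencils attached to $f_1,\ldots,f_r$ are pairwise non-isomorphic. Theorem \ref{thm:pencil}(a) applies with $e=1$. It shows that the numbers \eqref{eq:partial}, divided by $q^{im}$, converge jointly to variables $Y_{j,i}\in q^\Z$ with $Y_{j,i}\leq Y_{j,1}^i$. By the claim and Lemma \ref{lem:nu},
\begin{equation}\label{eq:final}
\E\prod_{j,i}Y_{j,i}^{b_{j,i}}=\prod_j\frac{\nu(G_j)}{\len(G_j)!}\big((q-1)\chi_j\tau\big)^{\len(G_j)},\qquad G_j=\bigoplus_i(\cO/\pi^i)^{\oplus b_{j,i}}.
\end{equation}
The number $\nu(G_j)$ depends only on $q$ and the $b_{j,i}$ \cite[Chapter II, (4.3)]{Mac}.

This computation applies in particular to $f=x_1$ and one uniform strictly upper-triangular matrix. In that case $\chi=1$, because $\E|\ker A_1|=1+(q-1)n$, as one sees by sorting vectors by their last nonzero coordinate. By \eqref{eq:VP} with $\chi_j\tau$ in place of $\tau$, the $j$th factor in \eqref{eq:final} is therefore the corresponding moment for $\cL_{k,q^{-1},\chi_j\tau}$. Lemma \ref{lem:unique} now identifies the joint limit with independent variables of these laws.
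\end{proof}

\begin{rmk}
Reducible polynomials give new laws. Take $\xi$ uniform and $\delta=0$. The expected sizes of $\ker A_1A_2$ and $\ker A_1^2$ are both asymptotic to $(q-1)^2n^2/2$. Counting composition series in \eqref{eq:moments} shows that their second moments are asymptotic to $(q-1)^4n^4/24$ times $(q+1)(q+2)$ and $(q+1)(2q+1)$, respectively. So the two coranks have different limit laws.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{cor:words}]
Apply Theorem \ref{thm:jordan} with $R=\F_q[F_d]$, $\xi$ uniform, $\delta=(1,\ldots,1)$ and $f=w-1$, which is active. By \cite[Sections 1.2 and 4]{EPS}, if $w\neq1$ is not a proper power then $w-1$ is irreducible in the group algebra of $F_d$ over every finite field. (In the terminology of that paper, the $q$-primitivity rank of $w$ equals $1$ only for proper powers.) So $f$ is absolutely irreducible.

The module $R/(w-1)R$ is the permutation module on $\langle w\rangle\backslash F_d$, and it has a nonzero vector fixed by $w$. If $w-1$ is similar to $w'-1$, then $w$ therefore has a finite orbit on $\langle w'\rangle\backslash F_d$. So a nontrivial power of $w$ is conjugate to a power of $w'$. For non-powers in a free group, this forces $w$ to be conjugate to $w'$ or to its inverse. This gives the statement on independence.

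It remains to compute $\chi_w$ for the commutator. Write $g_1=I+B$ and $g_2=I+C$. Then $w(g)-I=(BC-CB)g_1^{-1}g_2^{-1}$, so we need the growth rate of $z_n=\E|\ker(BC-CB)|$. Pass from size $n$ to size $n+1$ by adding uniform columns $b,c$ and zero rows to $B,C$. This adds to $BC-CB$ the column $Bc-Cb$, which is uniform on $H=\im B+\im C\supset\im(BC-CB)$. The kernel grows by a factor $q$ if the new column lies in $\im(BC-CB)$, and otherwise keeps its size. Hence
\[
z_{n+1}-z_n=(q-1)\,\E\big[q^n/|H|\big].
\]
Now $q^n/|H|$ is the number of row vectors $v$ with $vB=vC=0$. There are $(q-1)q^i$ vectors whose first nonzero coordinate is in position $n-i$, and each has this property with probability $q^{-2i}$. Therefore
\[
\E\big[q^n/|H|\big]=1+(q-1)\sum_{i=0}^{n-1}q^{-i}\longrightarrow q+1,
\]
and \eqref{eq:chi} gives $\chi_w=q+1$.
\end{proof}

\end{document}
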